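\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{{\rm T}^2}
\newcommand{\ft}{\widetilde{f}}
\newcommand{\fh}{\widehat{f}}
\newcommand{\zh}{\widehat{z}}
\newenvironment{proof}{\par{\it Proof:}\par}{\ $\Box$\par\vskip 0.2truecm}

\title{\bf Vertical deviations of torus homeomorphisms homotopic to Dehn twists: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a torus homeomorphism homotopic to a Dehn twist and let $\fh$ be a lift to the cylinder. Addas-Zanata, Tal and Garcia proved that if the vertical rotation set of $\fh$ is a single rational $p/q$, then $\fh^q-(0,p)$ preserves an essential continuum and has uniformly bounded orbits. We give a short proof, based on one crossing of paths in a half-plane and one inequality for subadditive sequences. It needs no Brouwer theory and no fixed point theorem. The argument proves more: for every vertical rotation interval, degenerate or not, with rational or irrational endpoints, the vertical deviations are bounded by an explicit constant.
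\end{abstract}

\section{Introduction and main results}

This paper is about the vertical motion of orbits under a torus homeomorphism homotopic to a Dehn twist. The asymptotic vertical velocities of such a map form an interval, see (\ref{rotset}). This interval only records motion at linear speed, and one may ask what it misses. If it is reduced to zero, can orbits still drift at a slower rate? In general, how far ahead of the largest velocity can an orbit get?

In the homotopy class of the identity slow drift does occur: Koropecki and Tal \cite{KT} built an area preserving diffeomorphism with rotation set $\{(0,0)\}$ and unbounded orbits in the plane. Addas-Zanata, Tal and Garcia \cite{ATG} discovered that Dehn twist classes admit no such example. Our aim is to give an elementary proof of their theorem. We first fix the notation, which is mostly that of \cite{ATG}.

\vskip0.2truecm
{\large\bf Definitions:}

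\begin{enumerate}
\item We write $\T=\R^2/\Z^2$ and $S^1=\R/\Z$. The coordinate projections, on the plane or on the cylinder $S^1\times\R$, are $p_1$ and $p_2$. We call $p_2$ the height.

\item $DT(\T)$ consists of the torus homeomorphisms homotopic to $(x,y)\mapsto(x+ky,y)$ for some integer $k\neq0$. Their lifts to the cylinder and to the plane form the sets $DT(S^1\times\R)$ and $DT(\R^2)$. Throughout, $\fh$ is a lift of $f$ to the cylinder and $\ft$ is a lift of $\fh$ to the plane.

\item The map $\ft(x,y)-(x+ky,y)$ is $\Z^2$-periodic. Hence $\ft$ commutes with the translation by $(1,0)$, $\fh$ commutes with the translation by $(0,1)$, and we can fix constants $A_f,B_f$ such that, on the whole plane,
\begin{equation}\label{afbf}
|p_2\circ\ft(x,y)-y|\le A_f
\quad\text{and}\quad
|p_1\circ\ft(x,y)-x-ky|\le B_f .
\end{equation}
We put
$$
C_f=4\left(1+A_f+\frac{B_f+1}{|k|}\right).
$$

\item The vertical rotation set (see \cite{MZ} and \cite{Doeff}) is
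\begin{equation}\label{rotset}
\rho_V(\fh)=\bigcap_{i\ge1}\overline{\bigcup_{n\ge i}
\left\{\frac{p_2\circ\fh^n(\zh)-p_2(\zh)}{n}:\zh\in S^1\times\R\right\}} .
\end{equation}
It is a compact interval (see subsection 2.2), denoted $[\rho^-,\rho^+]$.
\end{enumerate}

Everything will follow from one estimate.

\begin{theorem}\label{dev}
For every $\fh\in DT(S^1\times\R)$, every $\zh\in S^1\times\R$ and every integer $n\ge0$,
$$
n\rho^--C_f\ \le\ p_2\circ\fh^n(\zh)-p_2(\zh)\ \le\ n\rho^++C_f .
$$
\end{theorem}

The case $\rho^-=\rho^+=p/q$ gives the main theorem of \cite{ATG}.

\begin{theorem}[{\cite[theorem 2]{ATG}}]\label{main}
Let $\fh\in DT(S^1\times\R)$ satisfy $\rho_V(\fh)=\{p/q\}$, where $p$ and $q\ge1$ are integers. Then $\fh^q-(0,p)$ leaves invariant a compact connected set $K\subset S^1\times[0,C_f]$ that separates the two ends of the cylinder. Moreover, no iterate of $\fh^q-(0,p)$ changes the height of a point by more than $C_f$.
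\end{theorem}

The only earlier proof of theorem \ref{main} that we know is the original one. It constructs unbounded invariant sets in the two half-cylinders by a method of Birkhoff, studies the topology of their lifts, and uses them to find vertical half-lines disjoint from all their iterates. These half-lines are fitted into a free brick decomposition, and a version of Franks' lemma from Brouwer theory gives a contradiction. None of these steps is needed here.

Our argument goes as follows. Let $M_n$ be the largest height a point can gain in $n$ iterates, and take an orbit from $(x_0,y_0)$ to $(x_n,y_n)$ that gains this much. By following the highest points of the images of the line $y=y_0$, and then doing the same with time reversed, we compute its horizontal displacement twice:
$$
x_n-x_0=k\sum_{i<n}(y_0+M_i)+O(n),\qquad
x_n-x_0=k\sum_{i<n}(y_n-M_i)+O(n).
$$
Since $k\ne0$, this gives $2\sum_{i<n}M_i=nM_n+O(n)$. A subadditive sequence with this property is linear up to a bounded error.

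For a rational endpoint of $\rho_V(\fh)$, a bound as in theorem \ref{dev} is contained in theorem 2 and corollary 1 of \cite{ATG}. For $\rho_V(\fh)$ reduced to an irrational number, Corr\^ea and Kocsard \cite{CK} have announced bounded deviations as the subject of a paper in preparation, which we have not seen. That case settles a question of Guih\'eneuf and Militon: by their classification \cite[corollary 5]{GM}, it implies that no element of $DT(\T)$ acts parabolically on the fine curve graph.

Some of our ingredients have a history. Vertical half-lines issued from the top of a set appear in lemma 9 of \cite{ATG}, and are a classical tool for twist maps, see for instance \cite{LC}. The one-step estimate (\ref{step}) was suggested by the Lipschitz property of twist numbers in annuli, see \cite{MM} and \cite{HL}, although we use no result of that theory. The construction of $K$ from bounded orbits is standard, and a variant of it ends the proof in \cite{ATG}.

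Two further results of \cite{ATG} also follow quickly. The first is an explicit test for a non-degenerate rotation interval.

\begin{corollary}[{\cite[theorem 3]{ATG}}]\label{test}
Let $\fh\in DT(S^1\times\R)$. If, under positive iterates of $\fh$, some point rises by more than $C_f$ and some point falls by more than $C_f$, then $\rho^-<0<\rho^+$.
\end{corollary}

The second is Boyland's conjecture for these homotopy classes.

\begin{corollary}[{\cite[corollary 2]{ATG}}]\label{boyland}
Let $f\in DT(\T)$ preserve area, and assume that $p_2\circ\fh-p_2$, seen as a function on $\T$, has zero Lebesgue integral. Then either $\rho_V(\fh)=\{0\}$ or $\rho^-<0<\rho^+$.
\end{corollary}

Section 2 contains the tools, of which lemma \ref{top} is the essential one. The four statements above are proved in section 3.

\section{Basic Tools}

\subsection{Two facts from plane topology}

Both facts are classical. The second one serves only to show that $K$ is connected.

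\begin{lemma}\label{cross}
Let $P$ be a closed half-plane and let $a,b,c\in\partial P$, with $c$ in the segment $[a,b]$. Then every path $\alpha$ in $P$ from $a$ to $b$ meets every unbounded path $\beta:[0,\infty[\,\to P$ that starts at $c$.
\end{lemma}

\begin{proof}
We may assume that $c\notin\alpha$. Close up $\alpha$ with the half-circle of diameter $[a,b]$ that lies outside $P$. Since $P\setminus\{c\}$ is simply connected, $\alpha$ is homotopic in this set to the other half-circle, so our loop has winding number $\pm1$ around $c$. The unbounded path $\beta$ must therefore meet the loop. As $\beta$ stays in $P$, it meets $\alpha$.
\end{proof}

\begin{lemma}[see {\cite[chapter V]{Newman}}]\label{frontier}
If $X$ is a compact connected subset of the sphere, then each connected component of its complement has connected boundary.
\end{lemma}

\subsection{On the maximal displacements $M_n$}

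Let $\ft\in DT(\R^2)$. For $n\ge0$, the function $p_2\circ\ft^n-p_2$ is continuous and $\Z^2$-periodic, so its image is a compact interval $[m_n,M_n]\subset[-nA_f,nA_f]$. Splitting an orbit in two pieces shows that
$$
M_{i+j}\le M_i+M_j\quad\text{and}\quad m_{i+j}\ge m_i+m_j .
$$
By Fekete's lemma, $m_n/n$ and $M_n/n$ converge. So the set (\ref{rotset}) is the interval with endpoints
$$
\rho^-=\lim_{n\to\infty}\frac{m_n}{n}
\quad\text{and}\quad
\rho^+=\lim_{n\to\infty}\frac{M_n}{n}\le A_f .
$$

The next lemma relates the horizontal displacement of an orbit that realizes $M_n$ to all the earlier maxima.

\begin{lemma}\label{top}
Let $\ft\in DT(\R^2)$ and $n\ge1$. If $\ft^n(x_0,y_0)=(x_n,y_n)$ and $y_n-y_0=M_n$, then
$$
\sum_{i=0}^{n-1}M_i\ \le\ \frac{x_n-x_0}{k}-ny_0+n\left(1+\frac{B_f+1}{|k|}\right).
$$
\end{lemma}

\begin{proof}
Let $L=\R\times\{y_0\}$ and let $P$ be the closed half-plane above $L$. As $\ft$ commutes with the translation by $(1,0)$, the curve $\ft^i(L)$ attains a maximal height $h_i$. The set $\ft^{-i}(\{y>h_i\})$ is connected, misses $L$ and, by (\ref{afbf}), contains arbitrarily high points. Hence
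\begin{equation}\label{above}
\ft^{-i}(\{y>h_i\})\subset\{y>y_0\},
\quad\text{and so}\quad
\ft^{-i}(\{y\ge h_i\})\subset P .
\end{equation}
By periodicity, $M_i$ is realized by a point whose height is in $[y_0-1,y_0]$. By (\ref{above}), the image of this point under $\ft^i$ has height at most $h_i$. This gives the first of the inequalities
\begin{equation}\label{height}
y_0+M_i-1\le h_i\le y_0+M_i ,
\end{equation}
and the second follows from the definition of $M_i$. In particular $h_n=y_n$.

For $0\le i\le n$, choose $z_i\in[x_0,x_0+1]\times\{y_0\}$ such that $w_i=\ft^i(z_i)$ has height $h_i$. Since $h_0=y_0$ and $h_n=y_n$, we can take $z_0=z_n=(x_0,y_0)$. Then $w_0=(x_0,y_0)$ and $w_n=(x_n,y_n)$.

Fix $0\le i<n$. Let $\sigma$ be the horizontal segment of length $2$ centered at $w_i$, and let $v$ be the vertical half-line going up from $w_{i+1}$. By (\ref{above}):
\begin{itemize}
\item $\ft^{-i}(\sigma)$ is a path in $P$ from $z_i-(1,0)$ to $z_i+(1,0)$;
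\item $\ft^{-i-1}(v)$ is an unbounded path in $P$ starting at $z_{i+1}$, which lies on the segment between these two points.
\end{itemize}
These paths meet, by lemma \ref{cross}. Applying $\ft^{i+1}$, we see that $\ft(\sigma)$ meets $v$. So there is a number $s$ with $|s-p_1(w_i)|\le1$ and $p_1\circ\ft(s,h_i)=p_1(w_{i+1})$. Now (\ref{afbf}) gives
\begin{equation}\label{step}
|p_1(w_{i+1})-p_1(w_i)-kh_i|\le B_f+1 .
\end{equation}
Summing over $i$ and dividing by $|k|$, we obtain
$$
\left|\frac{x_n-x_0}{k}-\sum_{i=0}^{n-1}h_i\right|\le n\,\frac{B_f+1}{|k|}.
$$
The lemma follows, because $M_i\le h_i-y_0+1$ by (\ref{height}).
\end{proof}

\subsection{A lemma on subadditive sequences}

\begin{lemma}\label{seq}
Let $(d_n)_{n\ge0}$ be a real sequence with $d_{i+j}\le d_i+d_j$ for all $i,j\ge0$ and $d_n/n\to0$. Suppose that, for some constant $c$,
$$
2\sum_{i=0}^{n-1}d_i\le n(d_n+c)\quad\text{for all }n\ge1 .
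$$
Then $d_n\le2c$ for all $n\ge0$.
\end{lemma}

\begin{proof}
Put $S_n=\sum_{i=0}^{n-1}(d_i-c)$. The hypothesis reads $2S_n\le n(d_n-c)=n(S_{n+1}-S_n)$, that is,
$$
\frac{S_n}{n(n+1)}\le\frac{S_{n+1}}{(n+1)(n+2)} .
$$
This non-decreasing sequence tends to $0$, because $d_n/n\to0$. Therefore $S_n\le0$ for all $n\ge1$. By subadditivity,
$$
(n+1)d_n\le\sum_{i=0}^{n}(d_i+d_{n-i})=2S_{n+1}+2c(n+1)\le2c(n+1),
$$
which is the desired bound.
\end{proof}

\section{Proofs}

\subsection{Proof of theorem \ref{dev}}

Fix $n\ge1$ and choose $(x_0,y_0)$ such that $(x_n,y_n)=\ft^n(x_0,y_0)$ satisfies $y_n-y_0=M_n$. We apply lemma \ref{top} to this orbit and to its time reversal.

Let $R(x,y)=(x,-y)$ and $\widetilde g=R\circ\ft^{-1}\circ R$. Inverting and conjugating by $R$ each change the sign of $k$, so $\widetilde g\in DT(\R^2)$, with the same $k$ as $\ft$. For every $i\ge0$,
\begin{equation}\label{reverse}
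\ft^i(x,y)=(x',y')\quad\Longleftrightarrow\quad\widetilde g^{\,i}(x',-y')=(x,-y).
\end{equation}
The height gained is $y'-y$ on both sides, so $\widetilde g$ and $\ft$ have the same sequence $(M_i)$. Taking $i=1$ in (\ref{reverse}), we also get
$$
|x-x'-k(-y')|\le|x'-x-ky|+|k|\,|y'-y|\le B_f+|k|A_f .
$$
So $\widetilde g$ satisfies (\ref{afbf}) with $B_f+|k|A_f$ in place of $B_f$.

Since $\widetilde g^{\,n}(x_n,-y_n)=(x_0,-y_0)$, lemma \ref{top}, applied to $\ft$ and to $\widetilde g$, gives
\begin{align*}
\sum_{i=0}^{n-1}M_i&\le\frac{x_n-x_0}{k}-ny_0+n\left(1+\frac{B_f+1}{|k|}\right),\\
\sum_{i=0}^{n-1}M_i&\le\frac{x_0-x_n}{k}+ny_n+n\left(1+A_f+\frac{B_f+1}{|k|}\right).
\end{align*}
When we add these inequalities, the horizontal displacements cancel. With $c=C_f/2$, what remains is
$$
2\sum_{i=0}^{n-1}M_i\le n(M_n+c-A_f)\quad\text{for all }n\ge1 .
$$

The sequence $d_n=M_n-n\rho^+$ is subadditive and $d_n/n\to0$. Subtracting $n(n-1)\rho^+$ from both sides of the last inequality and using $\rho^+\le A_f$, we find
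$$
2\sum_{i=0}^{n-1}d_i\le n(d_n+\rho^++c-A_f)\le n(d_n+c).
$$
By lemma \ref{seq}, $M_n\le n\rho^++C_f$ for all $n\ge0$, which is the upper bound.

For the lower bound, apply the upper bound to $z\mapsto-\ft(-z)$. This element of $DT(\R^2)$ has the same $k$, $A_f$ and $B_f$, and its maximal displacements are $-m_n$. Hence $-m_n\le-n\rho^-+C_f$. $\Box$

\subsection{Proof of theorem \ref{main}}

Let $\widehat h=\fh^q-(0,p)$, so that $\widehat h^n=\fh^{qn}-(0,np)$. By theorem \ref{dev},
\begin{equation}\label{bounded}
|p_2\circ\widehat h^n(\zh)-p_2(\zh)|\le C_f
\end{equation}
for all $\zh$ and all $n\ge0$. Replacing $\zh$ by $\widehat h^{-n}(\zh)$ extends this to all $n\in\Z$.

Compactify the cylinder to a sphere by adding a lower end $S$ and an upper end $N$. The map $\widehat h$ extends to a homeomorphism that fixes both. Put
$$
D=\{y\le0\}\cup\{S\}
\quad\text{and}\quad
X=\overline{\bigcup_{n\in\Z}\widehat h^n(D)} .
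$$
The set $X$ is compact and invariant. It is connected, because each $\widehat h^n(D)$ is connected and contains $S$. By (\ref{bounded}), it misses $\{y>C_f\}\cup\{N\}$.

Let $V$ be the connected component of the complement of $X$ that contains $N$. Then $\widehat h(V)=V$, and $V$ contains $\{y>C_f\}$ and misses $D$. So $K=\partial V$ is a compact subset of $S^1\times[0,C_f]$, it separates $N$ from $S$, and $\widehat h(K)=K$. By lemma \ref{frontier}, $K$ is connected. $\Box$

\subsection{Proof of corollary \ref{test}}

By theorem \ref{dev}, if $\rho^+\le0$ then no point rises by more than $C_f$, and if $\rho^-\ge0$ then no point falls by more than $C_f$. $\Box$

\subsection{Proof of corollary \ref{boyland}}

Regard $\phi_n=p_2\circ\fh^n-p_2$ as a function on $\T$. Then $\phi_{n+1}=\phi_1+\phi_n\circ f$, so every $\phi_n$ has zero integral and $\rho^-\le0\le\rho^+$. We must show that if one endpoint vanishes, so does the other. By the symmetry $z\mapsto-z$, we may assume that $\rho^+=0$.

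We use the usual construction of a transfer function as a supremum of Birkhoff sums. By theorem \ref{dev}, the measurable function $u=\sup_{n\ge0}\phi_n$ takes values in $[0,C_f]$, and
$$
u\ge\sup_{n\ge1}\phi_n=\phi_1+u\circ f .
$$
The functions $u$ and $\phi_1+u\circ f$ have the same integral, so they agree almost everywhere. It follows that $\phi_n=u-u\circ f^n\ge-C_f$ almost everywhere. As $\phi_n$ is continuous, $\phi_n\ge-C_f$ everywhere, and so $\rho^-=0$. $\Box$

\end{document}
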